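\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Qr}{Q^{\mathrm{rt}}}
\newcommand{\Ut}{\widetilde{U}_{\hbar}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sh}{\operatorname{Sh}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Quantized Lie superalgebras at numerical parameters]{Quantized contragredient Lie superalgebras\\ at numerical values of the parameter}
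\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geer proved that, over $\C[[h]]$, the Drinfeld-Jimbo superalgebra of a Lie superalgebra of type A-G is a twist of the quasi-Hopf superalgebra defined by the KZ equations. We determine exactly when the resulting equivalence of braided tensor categories survives the replacement of $h$ by a complex number. This is done for the category $\cO$ of an arbitrary symmetrizable contragredient Lie superalgebra. For a rational Cartan matrix and rational weights, the condition is that $q$ is not a root of unity. For Kac-Moody algebras this confirms an expectation of Etingof and Kazhdan. We also show that every module in $\cO$ has a deformation which is entire in $h$, and we prove a numerical Drinfeld-Kohno theorem.
\end{abstract}

\maketitle

\section{Introduction}
A symmetrizable complex matrix $A$ and a set $\tau$ of odd indices determine a contragredient Lie superalgebra $\g$, with Cartan subalgebra $\h$ and invariant form $(\,,)$. Examples are the Lie superalgebras of type A-G \cite{K1} with any of their Cartan matrices (where $\mathfrak{gl}(n|n)$ replaces $A(n-1,n-1)$), their affinizations, and the symmetrizable Kac-Moody algebras.

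Two braided tensor categories are attached to $\g$. The first consists of $\g$-modules, with the associator $\Phi$ given by the Knizhnik-Zamolodchikov (KZ) equations. The second consists of modules over the Drinfeld-Jimbo type superalgebra. For $\g$ of type A-G and a formal parameter $h$, Geer \cite[Theorem 1.1]{G2}, extending \cite{G1}, identified this superalgebra with the Etingof-Kazhdan quantization \cite{EK1} by an isomorphism which is the identity on $\h$. Hence the two categories are equivalent, by a functor which is the identity on the underlying $\h^*$-graded superspaces. We call a functor with this last property \emph{concrete}. The same formal result is known when $\tau$ is empty \cite{EK6} and for some affine Lie superalgebras \cite{EG}.

In this paper $(A,\tau)$ is arbitrary and the parameter is a number. Let $\hbar\in\C$, and put $h=2\pi\ii\hbar$ and $q^{x}=e^{\pi\ii\hbar x}$. Let $U_\hbar$ be the Drinfeld-Jimbo type superalgebra, whose Serre-type relations are given by the radical of the Hopf pairing (see \S\ref{SS:DJ}). We write $M(\lambda)$, $L(\lambda)$ for the Verma and simple highest weight modules of $\g$, and $M_\hbar(\lambda)$, $L_\hbar(\lambda)$ for those of $U_\hbar$. Let $X\subset\h^*$ be a $\Q$-subspace containing the roots and the Weyl vector $\rho$. Let $\cO_X$ and $\cO_{X,\hbar}$ consist of the modules with weights in $X$ in the categories $\cO$ of $\g$ and of $U_\hbar$.

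\begin{theorem}\label{T:Main} (proof in \S\ref{SS:ProofMain})
For $\hbar\in\C\setminus\{0\}$ the following are equivalent.
\begin{enumerate}
\item[(a)] $\hbar(\lambda,\alpha)\neq1$ for every $\lambda\in X$ and every root $\alpha$ of $\g$.
\item[(b)] The KZ associator on $\cO_X$ has no pole at $\hbar$, and for the resulting braided structure there is a concrete braided tensor equivalence $\cO_X\rightarrow\cO_{X,\hbar}$.
\item[(c)] $\ch M_\hbar(\lambda)=\ch M(\lambda)$ and $\ch L_\hbar(\lambda)=\ch L(\lambda)$ for all $\lambda\in X$.
\end{enumerate}
When they hold, every concrete braided tensor functor $\cO_X\rightarrow\cO_{X,\hbar}$ is an equivalence.
\end{theorem}

A concrete equivalence restricts to the finite dimensional modules, and to the modules with weights in a given lattice. For $D(2,1,a)$, with the usual form and $X$ the rational span of the roots, condition (a) reads $1/\hbar\notin\Q+\Q a$. The most familiar case is the following.

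\begin{corollary}\label{C:Rational}
Suppose that $(\lambda,\alpha)\in\Q$ for all $\lambda\in X$ and all roots $\alpha$, and that these numbers are not all zero. Then (b) and (c) hold if and only if $q$ is not a root of unity.
\end{corollary}

Let us compare this with what was known for numerical $\hbar$. For finite dimensional modules over a simple Lie algebra the equivalence is due to Kazhdan and Lusztig \cite{KL}; see also \cite{NT}. For empty $\tau$ and rational data, Etingof and Kazhdan constructed a concrete braided tensor functor for $\hbar$ outside a countable set \cite[Theorem 4.7]{EK6}. For Kac-Moody algebras they constructed it for all $\hbar\notin\Q$, and stated the expectation that it is an equivalence \cite[Theorem 4.10 and the remark after it]{EK6}. The last assertion of Theorem \ref{T:Main} proves this. For superalgebras, the numerical equivalences known to us concern $\mathfrak{gl}(1|1)$ and $\mathfrak{osp}(1|2n)$; see \cite{B}, and \cite{CMY} with its references. The paper \cite{CMY} works with modules over affine vertex algebras, which we do not discuss. In \S\ref{SS:EK} we compare our functor with the fibre functor of Etingof and Kazhdan.

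We now state the other two results.

\subsection{Deformations of weight modules}
Let $Q$ be the root lattice and $Q_+$ its positive cone. Let $\Qr$ be the set of nonzero elements of $Q$ which are proportional to a root. Put
$$\varphi_\beta(\lambda)=(\lambda+\rho,\beta)-\tfrac12(\beta,\beta).$$
We call $\lambda\in\h^*$ \emph{nonresonant} if $\hbar\varphi_\beta(\lambda)\notin\Z\setminus\{0\}$ for all $\beta\in\Qr\cap Q_+$. Let $\Ut$ be the superalgebra $U_\hbar$ without the Serre-type relations.

\begin{theorem}\label{T:Def} (proof in \S\ref{SS:ProofDef})
Every $\g$-module $V$ in $\cO$ carries operators $E_i,F_i$ which are natural in $V$, entire in $\hbar$, and equal to the Chevalley generators at $\hbar=0$. For each $\hbar\neq0$ they make $V$ a $\Ut$-module $\cF(V)$. If the weight $0$ is nonresonant, then $\cF(V)$ is a $U_\hbar$-module. If $\lambda$ is also nonresonant, then
$$\cF(M(\lambda))\cong M_\hbar(\lambda),\qquad \cF(L(\lambda))\cong L_\hbar(\lambda).$$
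\end{theorem}

In particular $\ch L_\hbar(\lambda)=\ch L(\lambda)$ for such $\lambda$, whether or not $\lambda$ is dominant or typical. For $q$ not a root of unity, character formulas were obtained by Tanisaki \cite{T} for integrable modules over Kac-Moody algebras, and by Yamane \cite{Y2} for typical finite dimensional modules. For generic $\hbar$ and empty $\tau$ see \cite[Corollary 4.8]{EK6}.

Our construction uses the dynamical KZ equation of \cite{FMTV}. For semisimple Lie algebras and formal $h$, Toledano Laredo \cite{TL} found that its connection matrix is a twist which kills $\Phi$, and Toledano Laredo and Xu \cite{TLX} showed that its Stokes matrix gives the $R$-matrix; see also \cite{X1}. Xu \cite{X2} and Li, Wang and Xu \cite{LWX} used Stokes matrices to produce representations of $U_q(\mathfrak{gl}_n)$ and $U_q(\mathfrak{gl}(m|n))$ for numerical $q$. Sections \ref{SS:DKZ} and \ref{SS:Twist} adapt these ideas to our setting, with proofs.

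The main difficulty is to decide for which $\hbar$ the functor and the twist are invertible. We show that a quantum singular vector gives an elementary solution of the dynamical KZ equation. In the absence of resonance this forces the vector to be singular for $\g$ (Lemma \ref{L:Singular}). We then let the highest weights vary, and show that resonances in directions not proportional to a root do no harm.

\subsection{The Drinfeld-Kohno Theorem}
For $V\in\cO$, let $\rho_n^{KZ}$ be the monodromy representation of the braid group $B_n$ on $V^{\otimes n}$ given by the KZ equations \eqref{E:KZ}. We will see that the $R$-matrix on $\cF(V)\otimes\cF(V)$ extends to an invertible entire function of $\hbar$. Let $\rho_n$ be the representation of $B_n$ which it defines.

\begin{theorem}\label{T:DK} (proof in \S\ref{SS:ProofDK})
If $V\in\cO_X$ and condition (a) holds, then $\rho_n$ and $\rho_n^{KZ}$ are equivalent. For arbitrary $V\in\cO$ and $\hbar\in\C$, they have the same composition factors on each weight space of $V^{\otimes n}$.
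\end{theorem}

For Kac-Moody algebras and rational weights the first assertion is \cite[Corollary 4.11]{EK6}, which extends work of Varchenko \cite{V}. The second assertion cannot be improved to an equivalence (Remark \ref{R:sl2}).

\section{Preliminaries}\label{S:Prelim}

The ground field is $\C$. Tensor products of operators obey the sign rule, and $\sigma$ denotes the super permutation. A property holds at a \emph{very general} point of a connected complex manifold if it holds outside a countable union of proper analytic subsets. Analytic statements about operators are understood on each weight space.

\subsection{Contragredient Lie superalgebras}
For the facts in this subsection see \cite{K1} and \cite[Chapters 1, 2, 9]{K2}, read with the sign rule. Let $\h$ be a finite dimensional space with a nondegenerate symmetric form, and let $t_\lambda\in\h$ correspond to $\lambda\in\h^*$. Let $\alpha_i\in\h^*$, $i\in I$, be linearly independent, and let $\tau\subset I$. Consider the Lie superalgebra generated by the abelian Lie algebra $\h$ and elements $e_i,f_i$ of weights $\alpha_i,-\alpha_i$, odd exactly when $i\in\tau$, with $[e_i,f_j]=\delta_{ij}t_{\alpha_i}$. Its quotient by the largest ideal meeting $\h$ trivially is $\g=\n_-\oplus\h\oplus\n_+$. A matrix $A$ with symmetrizing numbers $d_i$ corresponds to $(\alpha_i,\alpha_j)=d_ia_{ij}$.

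The form extends to a nondegenerate invariant form on $\g$ with $(e_i,f_j)=\delta_{ij}$. Choose homogeneous bases $e_\alpha$ of $\n_+$ and $f_\alpha$ of $\n_-$ which are dual to each other; here $\alpha$ runs over the positive roots with multiplicity. Let $\varepsilon_\alpha$ be $1$ for even and $-1$ for odd $\alpha$, and put $\varepsilon_i=\varepsilon_{\alpha_i}$. Fix $\rho$ with $2(\rho,\alpha_i)=(\alpha_i,\alpha_i)$. We write $\gamma\le\beta$ if $\beta-\gamma\in Q_+$, and we put $p(\beta)=\dim U(\n_+)_\beta$.

The category $\cO$ consists of the $\h$-diagonalizable supermodules with finite dimensional weight spaces, whose weights lie in finitely many sets $\lambda-Q_+$. Morphisms are even. A \emph{class} is a coset of $Q$ in $\h^*$ together with one of the two parity functions on it which are compatible with the parities of the roots. Each module is a finite direct sum of modules belonging to single classes. We work one class at a time and omit parities from the notation. The module $M(0)$ has an even highest weight vector.

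Let $V^\vee$ be the restricted dual of $V$, twisted by the Chevalley automorphism, and write $M^\vee(\lambda)=M(\lambda)^\vee$. Morphisms $V\to M^\vee(\lambda)$ correspond to linear forms on $(V/\n_-V)_\lambda$. The highest weight vectors of $M(\lambda)$ and $M^\vee(\lambda)$ are denoted $v_\lambda$ and $v_\lambda^\vee$. There are morphisms
\begin{equation}\label{E:CoProd}
M(\lambda+\kappa)\to M(\lambda)\otimes M(\kappa),\qquad M^\vee(\lambda)\otimes M^\vee(\kappa)\to M^\vee(\lambda+\kappa)
\end{equation}
which match the highest weight vectors.

Put $c(\lambda)=\frac12(\lambda,\lambda+2\rho)$, so that $\varphi_\beta(\lambda)=c(\lambda)-c(\lambda-\beta)$. The Casimir operator $C$ acts on $V_\nu$ as $c(\nu)+\sum f_\alpha e_\alpha$. It commutes with $\g$, and it equals $c(\lambda)$ on $M(\lambda)$ and $M^\vee(\lambda)$. Its eigenvalues on $V_\nu$ have the form $c(\nu')$ with $\nu'\geq\nu$ a weight of $V$. On $V\otimes W$ we have
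$$\Omega:=\Delta(C)-C\otimes1-1\otimes C=\Omega^0+\Omega^++\Omega^-,$$
where $\Omega^0=(\lambda,\kappa)$ on $V_\lambda\otimes W_\kappa$, $\Omega^+=\sum\varepsilon_\alpha e_\alpha\otimes f_\alpha$ and $\Omega^-=\sum f_\alpha\otimes e_\alpha$.

\subsection{Families of modules}\label{SS:Families}
Let $\Gamma\subset Q_+$ be a finite set such that $0\le\gamma'\le\gamma\in\Gamma$ implies $\gamma'\in\Gamma$. Let $P_\Gamma(\lambda)$ be the module generated by a vector $1_\lambda$ of weight $\lambda$, subject to $U(\n_+)_\gamma1_\lambda=0$ for $\gamma\notin\Gamma$. In a PBW basis the action of $\g$ is polynomial in $\lambda$. We will use two properties of these modules.

First, every weight vector of every $V\in\cO$ is the image of $1_\lambda$ under a morphism from some $P_\Gamma(\lambda)$. Second, $P_\Gamma(\lambda)$ has a filtration with quotients $M(\lambda+\gamma)^{\oplus p(\gamma)}$, $\gamma\in\Gamma$. Near any $\lambda$ for which the numbers $c(\lambda+\gamma)$ are distinct, the spectral projections of $C$ split this filtration holomorphically in $\lambda$. These two properties give the following.

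\begin{lemma}\label{L:Density}
Consider a natural operator on $V\otimes W$, defined for $\hbar$ in a domain of $\C$. Suppose that it is holomorphic in $(\hbar,\lambda,\kappa)$ when $V=P_\Gamma(\lambda)$ and $W=P_{\Gamma'}(\kappa)$. If it vanishes on $M(\lambda)\otimes M(\kappa)$ for very general $(\hbar,\lambda,\kappa)$, then it vanishes identically. The same holds for operators on a single module.
\end{lemma}

\subsection{The KZ associator}
The KZ equations on $V_1\otimes\dots\otimes V_n$ are
\begin{equation}\label{E:KZ}
dY=\hbar\sum_{j<k}\Omega_{jk}\,d\log(z_j-z_k)\,Y.
\end{equation}
Let $G_0\sim u^{\hbar\Omega_{12}}$ and $G_1\sim(1-u)^{\hbar\Omega_{23}}$ be the solutions of $G'=\hbar\big(\frac{\Omega_{12}}{u}+\frac{\Omega_{23}}{u-1}\big)G$ on $(0,1)$ normalized at $0$ and at $1$. The associator $\Phi=G_1^{-1}G_0$ is meromorphic in $\hbar$ and regular at $0$. By Drinfeld \cite{D1,D2}, the map $\Phi:(V_1\otimes V_2)\otimes V_3\to V_1\otimes(V_2\otimes V_3)$ and the braiding $\sigma q^{\Omega}$ satisfy the pentagon and hexagon identities. His proof uses only the infinitesimal braid relations among the $\Omega_{jk}$, so it applies here. Thus $\cO_X$ is a braided tensor category at every $\hbar$ where $\Phi^{\pm1}$ has no pole on $\cO_X$.

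\section{The Drinfeld-Jimbo type quantization}\label{S:DJ}

In this section $\hbar\ne0$. We recall the superalgebra $U_\hbar$ and locate the zeros of its Shapovalov determinants.

\subsection{The superalgebra $U_\hbar$}\label{SS:DJ}
The Hopf superalgebra $\Ut$ is generated by $\h$, group-like elements $K_i^{\pm1}$, and elements $E_i,F_i$ with the weights and parities of $e_i,f_i$. We only consider weight modules, on which $K_i$ acts in weight $\lambda$ by $q^{(\lambda,\alpha_i)}$. Such a module is an $\h^*$-graded superspace with operators $E_i,F_i$ satisfying
\begin{equation}\label{E:EF}
[E_i,F_j]=\delta_{ij}\,\frac{K_i-K_i^{-1}}{h}.
\end{equation}
The coproduct is
\begin{equation}\label{E:Delta}
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i.
\end{equation}
Up to a rescaling of $E_i$ these are the formulas of \cite{G2}.

Let $T^+$ and $T^-$ be the free algebras on the $E_i$ and on the $F_i$, and let $T^\pm_\beta$ be their components of weight $\pm\beta$. The Hopf pairing of the two Borel subalgebras restricts to pairings $T^+_\beta\times T^-_\beta\to\C$, whose matrices in the bases of words are holomorphic in $\hbar\neq0$. Let $U^\pm$ be the quotients of $T^\pm$ by the radicals, and put $p_\hbar(\beta)=\dim U^\pm_\beta$. The superalgebra $U_\hbar$ is the quotient of $\Ut$ by the ideal generated by the radicals. This is the definition used by Yamane \cite{Y1}; we will not need generators of the radicals. The category $\cO_\hbar$ is defined like $\cO$.

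We use the following standard consequences of the quantum double construction. See \cite[Chapters 1, 3, 4, 6]{L} and \cite{Y1}, and \cite{H,AY} for arbitrary braidings of diagonal type.
\begin{enumerate}
\item[(U1)] $U_\hbar$ has a triangular decomposition, and $M_\hbar(\lambda)$ is free of rank one over $U^-$. Its simple quotient $L_\hbar(\lambda)$ is also the only simple $\Ut$-module of highest weight $\lambda$.
\item[(U2)] Let $\Theta_\beta\in U^+_\beta\otimes U^-_\beta$ be the canonical element of the pairing, so that $\Theta_0=1$ and $\Theta_{\alpha_i}=h\varepsilon_iE_i\otimes F_i$. Then $R_\hbar=q^{\Omega^0}\sum_\beta\Theta_\beta$ defines a braiding $\sigma R_\hbar$ on $\cO_\hbar$.
\item[(U3)] For $x\in U^+_\beta$ and $y\in U^-_\beta$ we have
$$xyv_\lambda=q^{-(\lambda,\beta)}\sum_{0\le\gamma\le\beta}B_\gamma(x,y)\,q^{2(\lambda,\gamma)}v_\lambda .$$
The forms $B_\gamma$ do not depend on $\lambda$. The forms $B_0$ and $B_\beta$ are nondegenerate, since up to the antipode and nonzero factors they are the Hopf pairing.
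\item[(U4)] If $L_\hbar(\lambda-\gamma)$ is a subquotient of $M_\hbar(\lambda)$, then $\hbar\varphi_\gamma(\lambda)\in\Z$. Indeed, the quantum Casimir operator acts on $M_\hbar(\lambda)$ by $q^{-2c(\lambda)}$.
\end{enumerate}

\subsection{The Shapovalov determinant}
The form in (U3) is the Shapovalov form. Its kernel is the weight $\lambda-\beta$ part of the maximal submodule of $M_\hbar(\lambda)$. Let $\Sh_\beta$ be its determinant, with the factor $q^{-(\lambda,\beta)}$ removed from the form. This is a polynomial in the variables $\zeta_i=q^{2(\lambda,\alpha_i)}$, and we write $\zeta^\gamma=q^{2(\lambda,\gamma)}$. Put
$$H_\hbar=\sum_\beta p_\hbar(\beta)e^{-\beta},\qquad \log H_\hbar=\sum_{\beta\ne0}\ell_\hbar(\beta)e^{-\beta}.$$
Define $\ell(\beta)$ in the same way from $p$. By the PBW theorem, $\ell(\beta)=0$ unless $\beta$ is a positive integer multiple of a root.

The next proof follows the method of Kac and Kazhdan \cite{KK}.

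\begin{lemma}\label{L:Det}
Up to a nonzero constant, $\Sh_\beta$ is a product of factors $\zeta^\delta-a$, with $a\neq0$ and $\delta\in Q_+$ indivisible. The number $m_\delta(\beta)$ of factors with a given $\delta$ satisfies
\begin{equation}\label{E:Det}
\sum_\beta m_\delta(\beta)e^{-\beta}=H_\hbar\sum_{k\geq1}k\,\ell_\hbar(k\delta)\,e^{-k\delta}.
\end{equation}
\end{lemma}

\begin{proof}
By (U3), $\Sh_\beta$ has a nonzero constant term and has multidegree $p_\hbar(\beta)\beta$. By (U4), its zeros in the torus lie on finitely many hypersurfaces $\zeta^\gamma=\mathrm{const}$ with $0<\gamma\le\beta$. Since $\zeta^\delta-a$ is irreducible for indivisible $\delta$, the first assertion follows, and
\begin{equation}\label{E:Degree}
\sum_\delta m_\delta(\beta)\,\delta=p_\hbar(\beta)\,\beta .
\end{equation}

Fix $\delta$ and $a$, and let $\lambda$ be a very general point of a hyperplane on which $\zeta^\delta=a$. A line through $\lambda$ transverse to this hyperplane defines a Jantzen filtration $M_\hbar(\lambda)\supset M^1\supset M^2\supset\cdots$ by submodules. The sum $\sum_{j\ge1}\dim M^j_{\lambda-\beta}$ is the order of vanishing of $\Sh_\beta$ along the line, which is the multiplicity of $\zeta^\delta-a$ in $\Sh_\beta$.

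If $\gamma$ is not proportional to $\delta$, then $\varphi_\gamma$ is not constant on the hyperplane. So by (U4), all simple subquotients of the modules $M_\hbar(\lambda-k\delta)$ have highest weights in $\lambda+\Z\delta$. Inverting a unitriangular matrix, we see that the characters of the $L_\hbar(\lambda-k\delta)$, and hence of the $M^j$, lie in $e^\lambda H_\hbar\,\Z[[e^{-\delta}]]$. Now sum over $a$. We find that the left side of \eqref{E:Det} equals $H_\hbar\,g_\delta$, where $g_\delta$ is a power series in $e^{-\delta}$ without constant term. By \eqref{E:Degree},
$$\sum_\delta g_\delta\,\delta=H_\hbar^{-1}\sum_\beta p_\hbar(\beta)e^{-\beta}\beta=\sum_\beta\ell_\hbar(\beta)e^{-\beta}\beta .$$
Comparing the coefficients of $e^{-k\delta}$ gives \eqref{E:Det}.
\end{proof}

\section{The Stokes quantization}\label{S:Stokes}

In this section we construct the functor $\cF$, together with a tensor structure which is meromorphic in $\hbar$.

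\subsection{The dynamical KZ equation}\label{SS:DKZ}
Fix $\mu\in\h$ such that the numbers $\alpha_i(\mu)$ are positive and linearly independent over $\Q$. Put $D=\ii\mu\otimes1$. On a weight space of $V\otimes W$ consider the equation
\begin{equation}\label{E:DKZ}
Y'(z)=\Big(D+\frac{\hbar\Omega}{z}\Big)Y(z).
\end{equation}
The eigenspaces of $D$ are the blocks $V_\lambda\otimes W_\kappa$, and the differences of its eigenvalues are purely imaginary. The block diagonal part of $\Omega$ is $\Omega^0$, which is scalar on each block. Solutions are regarded as functions on the universal cover of $\C^\times$.

\begin{lemma}\label{L:Infinity}
There are unique fundamental solutions $Y_+$ and $Y_-$ of \eqref{E:DKZ} with
$$Y_\pm(z)=(1+O(1/z))\,z^{\hbar\Omega^0}e^{zD}$$
as $z\to\infty$ in closed subsectors of $-\pi<\arg z<\pi$ and of $0<\arg z<2\pi$, respectively. They are natural in $V$ and $W$. They are entire in $\hbar$, and jointly entire in $\hbar$ and the parameters of a polynomial family of modules.
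\end{lemma}

\begin{proof}
This is the classical Borel-Laplace construction. Let $\xi$ lie in a block on which $D=d$ and $\hbar\Omega^0=a$. Put $\bar D=D-d$ and $\bar A=\hbar\Omega-a$. The series $z^ae^{zd}\sum y_nz^{-n}$ with $y_0=\xi$ is a formal solution if and only if $\bar Dy_{n+1}+(n+\bar A)y_n=0$ for all $n\geq 0$. This equation determines the components of $y_{n+1}$ outside the block of $\xi$. For $n\ge1$ it also expresses the component of $y_n$ in that block through its other components. Hence $y_n$ is polynomial in $\bar A$, and $|y_n|\le K^{n+1}n!$ with $K$ locally uniform in $\bar A$.

The function $\phi(s)=\sum y_ns^n/n!$ satisfies $(s+\bar D)\phi'=-\bar A\phi$. The singularities of this equation lie on the imaginary axis, apart from a regular one at $\infty$. So $\phi$ extends to the left and right half planes, with polynomial growth along rays. Put
$$Y_\pm(z)\xi=z^{a+1}e^{zd}\int_0^{\infty e^{-\ii\theta}}e^{-zs}\phi(s)\,ds,\qquad|\arg z-\theta|<\tfrac\pi2,$$
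with $|\theta|<\pi/2$ for $Y_+$ and $|\theta-\pi|<\pi/2$ for $Y_-$. These are solutions, and they have the required asymptotics by Watson's lemma. The construction is natural and holomorphic in $\bar A$.

If $Y$ and $YS$ both have these asymptotics along a ray, then
\begin{equation}\label{E:Compare}
z^{\hbar\Omega^0}e^{zD}\,S\,e^{-zD}z^{-\hbar\Omega^0}\to1
\end{equation}
along it. Each of the two sectors contains rays in both the upper and the lower half plane, so $S=1$. This proves uniqueness.
\end{proof}

Define the Stokes matrix $S$ by $Y_+=Y_-S$, and put $R=q^{\Omega^0}S$. Both are entire. Applying \eqref{E:Compare} on the ray $\arg z=\pi/2$ gives
\begin{equation}\label{E:Triangular}
S=1+\sum_{\gamma\in Q,\ \gamma(\mu)>0}S_\gamma,\qquad S_\gamma:V_\lambda\otimes W_\kappa\to V_{\lambda+\gamma}\otimes W_{\kappa-\gamma}.
\end{equation}

At $z=0$ we use the solution $Y_0=H(z)z^{\hbar\Omega}$, where $H=\sum_{n\ge0}H_nz^n$ is entire in $z$, $H_0=1$ and $(n-\hbar\ad\Omega)H_n=DH_{n-1}$. Define $J=J_{V,W}$ by $Y_+=Y_0J$. It is natural and meromorphic. The $H_n$ commute with $C\otimes1$ and $1\otimes C$, so in the recursion we may replace $\Omega$ by $\Delta(C)$. Therefore on $(V\otimes W)_\nu$ the poles of $J$ can occur only where
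\begin{equation}\label{E:Poles}
\hbar\varphi_\gamma(\nu+\beta)=n,\qquad n\in\Z\setminus\{0\},
\end{equation}
for one of finitely many pairs $\beta\in Q_+$, $\gamma\in Q\setminus\{0\}$. Since $\tr\Omega=\tr\Omega^0$, Liouville's formula gives $\det Y_0=\det Y_+$. Thus
\begin{equation}\label{E:detJ}
\det J=1.
\end{equation}
We have $J=S=1$ if $\hbar=0$, and also if one of the modules is trivial. We write $J^{21}=\sigma J_{W,V}\sigma$, and similarly for other operators.

\begin{lemma}\label{L:R}
We have
$$R=(J^{21})^{-1}q^{\Omega}J,\qquad Y_+(e^{2\pi\ii}z)=Y_+(z)R^{21}R,\qquad S=1+h\Omega^++O(\hbar^2).$$
\end{lemma}

\begin{proof}
In weight $\nu$, the substitution $Y(z)\mapsto e^{\ii\nu(\mu)z}Y(e^{\pi\ii}z)$ takes solutions of \eqref{E:DKZ} to solutions of the equation with $D^{21}$ in place of $D$. It takes $Y_0$ to $Y_0^{21}q^\Omega$ and $Y_-$ to $Y_+^{21}q^{\Omega^0}$. Applying it to $Y_-S=Y_0J$ gives $J^{21}q^{\Omega^0}S=q^\Omega J$, which is the first formula. Hence $R^{21}R=J^{-1}q^{2\Omega}J$, and this is the monodromy of $Y_+$. The second formula follows, and it extends to all $\hbar$ by continuity. For the third, expand $R^{21}R=1+h\Omega+O(\hbar^2)$ and use \eqref{E:Triangular}.
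\end{proof}

\subsection{The twist equation}\label{SS:Twist}
On $V_1\otimes V_2\otimes V_3$ write $J_{1,2}=J_{V_1,V_2}\otimes1$, $J_{12,3}=J_{V_1\otimes V_2,V_3}$, and so on.

\begin{prop}\label{P:Twist}
We have $\Phi J_{12,3}J_{1,2}=J_{1,23}J_{2,3}$.
\end{prop}

\begin{proof}
Fix a weight space. Both sides are meromorphic, so we may assume that $|\hbar|$ is small. For real $x$ put $\Omega(x)=e^{-xD}\Omega e^{xD}$. This is a trigonometric polynomial with constant term $\Omega^0$, and $\Omega(0)=\Omega$. The KZ connection remains flat when we add $\sum_k\ii\mu^{(k)}dz_k$ to it, because $\Omega_{jk}$ commutes with $\mu^{(j)}+\mu^{(k)}$. Apply the gauge transformation $\exp(-\ii\sum z_k\mu^{(k)})$, and put $x=z_1-z_2$, $y=z_2-z_3$. We obtain the flat system $dY=\omega Y$ on the quadrant $x,y>0$, where
$$\omega=\hbar\big(\Omega_{12}(x)\,d\log x+\Omega_{23}(y)\,d\log y+\Omega_{13}(x+y)\,d\log(x+y)\big).$$

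We need an elementary estimate. Let $\omega_1,\omega_2$ be matrix valued forms on an interval, with $\int|\omega_k|\le L$. Suppose that the primitive of $\omega_1-\omega_2$ which vanishes at the initial point is bounded by $\epsilon$. Then the two parallel transports differ by at most $\epsilon(1+2L)e^{2L}$. This follows from Duhamel's formula after one integration by parts.

For large $t$ consider the points $\mathsf a=(t^{-2},t^{-1})$, $\mathsf b=(t^{-2},t^2)$, $\mathsf c=(t,t^2)$, and their reflections $\mathsf a',\mathsf b',\mathsf c'$ in the diagonal. On the segments between them we compare $\omega$ with the following forms:
\begin{align*}
\mathsf{ab}&:\ \hbar(\Omega_{13}(y)+\Omega_{23}(y))\,d\log y,&
\mathsf{cc'}&:\ \hbar(\Omega^0_{12}\,d\log x+\Omega^0_{23}\,d\log y),\\
\mathsf{bc}&:\ \hbar\,\Omega_{12}(x)\,d\log x,&
\mathsf{aa'}&:\ \hbar(\Omega_{12}\,d\log x+\Omega_{23}\,d\log y).
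\end{align*}
In each case $L=O(|\hbar|\log t)$, and we claim that $\epsilon=O(1/t)$. On $\mathsf{ab}$ the difference is $O(x/y+x/y^2)\,dy$, and on $\mathsf{bc}$ it is $O(t^{-2})\,dx$. On the other two segments $x+y$ is constant. On $\mathsf{aa'}$ the difference is $O(1)\,dx$. On $\mathsf{cc'}$ it is a combination of forms $e^{\ii rx}dx/x$ and $e^{\ii ry}dy/y$, with real $r\ne0$ and $x,y\ge t$. This proves the claim.

Write $\approx$ for equality up to $O(t^{-1+K|\hbar|})$, with $K$ independent of $t$ and $\hbar$. By the definitions of $J$ and $\Phi$, the transports of $\omega$ are
\begin{align*}
T_{\mathsf{ab}}&\approx t^{2\hbar(\Omega^0_{13}+\Omega^0_{23})}J_{12,3}^{-1}\,t^{\hbar(\Omega_{13}+\Omega_{23})},&
T_{\mathsf{cc'}}&\approx t^{\hbar(\Omega^0_{12}-\Omega^0_{23})},\\
T_{\mathsf{bc}}&\approx t^{\hbar\Omega^0_{12}}J_{1,2}^{-1}\,t^{2\hbar\Omega_{12}},&
T_{\mathsf{aa'}}&\approx t^{-\hbar\Omega_{23}}\Phi\,t^{\hbar\Omega_{12}}.
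\end{align*}
In the same way,
$$T_{\mathsf{a'b'}}\approx t^{2\hbar(\Omega^0_{12}+\Omega^0_{13})}J_{1,23}^{-1}\,t^{\hbar(\Omega_{12}+\Omega_{13})},\qquad
T_{\mathsf{b'c'}}\approx t^{\hbar\Omega^0_{23}}J_{2,3}^{-1}\,t^{2\hbar\Omega_{23}}.$$
Flatness gives $T_{\mathsf{cc'}}T_{\mathsf{bc}}T_{\mathsf{ab}}=T_{\mathsf{b'c'}}T_{\mathsf{a'b'}}T_{\mathsf{aa'}}$. By naturality, $\Omega_{12}$ commutes with $J_{12,3}$ and with $\Omega_{13}+\Omega_{23}$. Both $\Omega_{12}$ and $J_{1,2}$ commute with $\Omega^0_{13}+\Omega^0_{23}$. The reflected statements also hold, and $\Omega_{12}+\Omega_{13}+\Omega_{23}$ commutes with $\Phi$. Hence
$$t^{\hbar B^0}(J_{12,3}J_{1,2})^{-1}t^{\hbar B}\approx t^{\hbar B^0}(J_{1,23}J_{2,3})^{-1}\Phi\,t^{\hbar B},$$
where $B^0=2\Omega^0_{12}+2\Omega^0_{13}+\Omega^0_{23}$ and $B=2\Omega_{12}+\Omega_{13}+\Omega_{23}$. Cancelling the outer factors only increases $K$. For small $|\hbar|$ the result follows on letting $t\to\infty$.
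\end{proof}

By Proposition \ref{P:Twist} and Lemma \ref{L:R}, the hexagon identities become
\begin{equation}\label{E:Hexagon}
J_{1,2}^{-1}R_{12,3}J_{1,2}=R_{13}R_{23},\qquad J_{2,3}^{-1}R_{1,23}J_{2,3}=R_{13}R_{12}.
\end{equation}

\subsection{Generators and relations}\label{SS:Generators}
The vectors $w_i=f_iv_0$ of $M(0)$ are singular. Let $N_i$ be the quotient of $M(0)$ by the submodule generated by the $w_j$ with $j\neq i$. Then $N_i=\C v_0\oplus\C w_i\oplus N_i'$, where $N_i'$ is the sum of the weight spaces of weight less than $-\alpha_i$. In $N_i^\vee\subset M^\vee(0)$, choose $w_i^\vee$ of weight $-\alpha_i$ with $e_iw_i^\vee=v_0^\vee$. Let $f$ be the operator $v_0\mapsto w_i\mapsto0$ on $N_i/N_i'$. Let $e$ be the operator $w_i^\vee\mapsto v_0^\vee\mapsto0$ on $\langle v_0^\vee,w_i^\vee\rangle$.

By \eqref{E:Triangular}, $S$ preserves $V\otimes N_i'$ and $\langle v_0^\vee,w_i^\vee\rangle\otimes V$, and we can define operators $E_i,F_i$ on $V$ by
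\begin{equation}\label{E:DefEF}
\begin{aligned}
S&=1+h\varepsilon_i\,E_i\otimes f&&\text{on }V\otimes(N_i/N_i'),\\
S&=1+h\varepsilon_i\,e\otimes F_i&&\text{on }\langle v_0^\vee,w_i^\vee\rangle\otimes V.
\end{aligned}
\end{equation}
They are natural, and they have the weights and parities of $e_i,f_i$. By Lemmas \ref{L:Infinity} and \ref{L:R} they are entire, also in families, and at $\hbar=0$ they equal $e_i,f_i$. Let $\cF(V)$ be $V$ with these operators.

\begin{prop}\label{P:Relations}
The operators $E_i,F_i$ satisfy \eqref{E:EF}. The map $J:\cF(V)\otimes\cF(W)\to\cF(V\otimes W)$ is a morphism for the coproduct \eqref{E:Delta}, and $R\Delta=\Delta^{op}R$.
\end{prop}

\begin{proof}
In the first identity of \eqref{E:Hexagon} take $V_3=N_i$, and pass to $N_i/N_i'$. Since $(1\otimes f)q^{\Omega^0}=q^{\Omega^0}(K_i\otimes f)$, we get $J^{-1}E_iJ=E_i\otimes K_i+1\otimes E_i$. In the second take $V_1=N_i^\vee$. Since $(e\otimes1)q^{\Omega^0}=q^{\Omega^0}(e\otimes K_i^{-1})$, we get $J^{-1}F_iJ=F_i\otimes1+K_i^{-1}\otimes F_i$. The map $\sigma q^\Omega$ is a morphism of $\g$-modules, so it commutes with $E_i$ and $F_i$. By Lemma \ref{L:R} this means that $R\Delta=\Delta^{op}R$ on the generators.

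Next we compute $F_j$ on $N_i/N_i'$. For $j\ne i$ it is zero by weights. On the two dimensional space $(N_i^\vee\otimes N_i)_{-\alpha_i}$, the operator $\Omega=\varepsilon_ie\otimes f$ is strictly triangular. So there $Y_\pm$ and $S$ are polynomials of degree at most one in $\hbar$, and Lemma \ref{L:R} gives $S=1+h\varepsilon_ie\otimes f$. Thus $F_j=\delta_{ij}f$ on $N_i/N_i'$.

Now write $R\Delta(F_j)=\Delta^{op}(F_j)R$ on $V\otimes(N_i/N_i')$, and multiply on the left by $q^{-\Omega^0}$:
$$(1+h\varepsilon_iE_i\otimes f)(F_j\otimes1+\delta_{ij}K_i^{-1}\otimes f)=(F_j\otimes1+\delta_{ij}K_i\otimes f)(1+h\varepsilon_iE_i\otimes f).$$
Comparing the coefficients of $f$ gives \eqref{E:EF}.
\end{proof}

\begin{prop}\label{P:Generic}
We have $S_\gamma=0$ for $\gamma\notin Q_+$. For $\hbar_0\ne0$ and $\beta\in Q_+$ we have $p_{\hbar_0}(\beta)\le p(\beta)$. If equality holds, then at $\hbar_0$ the radicals in $T^\pm_\beta$ act by zero on every $\cF(V)$, and $S_\beta=\Theta_\beta$ on every $\cF(V)\otimes\cF(W)$.
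\end{prop}

\begin{proof}
Fix $\hbar\neq0$. For very general $\lambda$ the module $M_\hbar(\lambda)$ is simple by (U4), so it is a subquotient of $\cF(M(\lambda))$. This gives the inequality.

Consider the form $(x,y)\mapsto xyv_\lambda$ on $T^+_\beta\times T^-_\beta$, computed in $\cF(M(\lambda))$. It has rank $p(\beta)$ when $\hbar=0$ and $M(\lambda)$ is simple. So for very general $(\hbar,\lambda)$ it has rank $p(\beta)$ for all $\beta$. For these parameters $\cF(M(\lambda))$ is simple, hence $p_\hbar=p$ and $\cF(M(\lambda))=M_\hbar(\lambda)$.

Let $(\hbar,\lambda,\kappa)$ be very general. On $M_\hbar(\lambda)\otimes M_\hbar(\kappa)$ both $R$ and $R_\hbar$ intertwine $\Delta$ and $\Delta^{op}$. Both act as $q^{\Omega^0}$ on $v_\lambda\otimes M_\hbar(\kappa)$, which generates the tensor product. So $R=R_\hbar$ there, and the first assertion follows from Lemma \ref{L:Density}.

Suppose that $p_{\hbar_0}(\beta)=p(\beta)$. Choose $p(\beta)$ words in each of $T^\pm_\beta$ whose Gram matrix is invertible at $\hbar_0$. By the inequality, they give bases of $U^\pm_\beta$ for all $\hbar$ near $\hbar_0$. So near $\hbar_0$ the radicals have holomorphic bases, and $\Theta_\beta$ has a holomorphic lift to $T^+_\beta\otimes T^-_\beta$. The remaining assertions hold on very general Verma modules, and Lemma \ref{L:Density} applies again.
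\end{proof}

\section{Highest weight modules}\label{S:HW}

In this section $\hbar\ne0$ is fixed.

\subsection{Singular vectors}

\begin{lemma}\label{L:Singular}
Let $C$ act on $V\in\cO$ by the scalar $c(\lambda)$, and let $\nu$ be a weight with $\hbar(c(\lambda)-c(\nu))\notin\Z\setminus\{0\}$. Suppose that $p_\hbar(\gamma)=p(\gamma)$ for every $\gamma\in Q_+$ with $V_{\nu+\gamma}\neq0$. Then:
\begin{enumerate}
\item a vector of $V_\nu$ which is killed by all $E_i$ is killed by all $e_i$;
\item $\sum_if_iV_{\nu+\alpha_i}\subset\sum_iF_iV_{\nu+\alpha_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa$ be very general, and consider \eqref{E:DKZ} on $Z=(V\otimes M(\kappa))_{\nu+\kappa}$. Put $a=\hbar(\nu,\kappa)$ and $d=\ii\nu(\mu)$. The eigenvalues of $\hbar\Omega-a$ on $Z$ are among the numbers
$$\hbar\big(c(\nu+\gamma)-c(\lambda)+(\gamma,\kappa)\big),\qquad\gamma\in Q_+.$$
None of these is a nonzero integer: for $\gamma\ne0$ by the choice of $\kappa$, and for $\gamma=0$ by hypothesis.

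(1) Let $u\in V_\nu$ be killed by all $E_i$, and put $\xi=u\otimes v_\kappa$. Then $S\xi=\xi$ by Proposition \ref{P:Generic}, and $S^{21}\xi=\xi$ by \eqref{E:Triangular}. Thus $Y_+\xi=Y_-\xi$, and by Lemma \ref{L:R} the function
$$g(z)=z^{-a}e^{-zd}\,Y_+(z)\xi$$
is single valued on $\C^\times$. It tends to $\xi$ as $z\to\infty$, because the two sectors cover all directions. It has at most a pole at $0$, which is a regular singular point. So $g=\sum_{k=0}^ng_kz^{-k}$, with $g_0=\xi$ and $g_n\ne0$ (we may assume $u\neq0$). The coefficient of $z^{-n-1}$ in the equation for $g$ gives
$$(\hbar\Omega-a)g_n=-ng_n .$$
Therefore $n=0$ and $\Omega\xi=\Omega^0\xi$. In particular $e_iu\otimes f_iv_\kappa=0$, so $e_iu=0$.

(2) Let $\psi\in V_\nu^*$ be nonzero and vanish on all $F_iV_{\nu+\alpha_i}$. Let $\eta=\psi\otimes v_\kappa^*\in Z^*$. Now $\eta S=\eta$ by \eqref{E:Triangular}, and $\eta S^{21}=\eta$ by Proposition \ref{P:Generic}. As in (1), $z^ae^{zd}\,\eta\,Y_+(z)^{-1}$ is a polynomial $\sum_{k=0}^ng_kz^{-k}$ with $g_0=\eta$ and $g_n\neq0$. The adjoint equation gives $g_n(\hbar\Omega-a)=ng_n$. So $n=0$ and $\eta\Omega=\eta\Omega^0$. Evaluating on $u\otimes f_iv_\kappa$, with $u\in V_{\nu+\alpha_i}$, gives $(\kappa,\alpha_i)\psi(f_iu)=0$. Hence $\psi(f_iu)=0$.
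\end{proof}

\subsection{Verma modules}
Let $\cG$ be a concrete functor from $\g$-modules to $\Ut$-modules. We say that $\lambda$ is \emph{good in degree $\beta$} for $\cG$ if
\begin{itemize}
\item $T^-_\beta v_\lambda=M(\lambda)_{\lambda-\beta}$ in $\cG(M(\lambda))$, and
\item no nonzero vector of weight $\lambda-\beta$ in $\cG(M^\vee(\lambda))$ is killed by $T^+_\beta$.
\end{itemize}
We say that $\lambda$ is \emph{good} if it is good in all degrees.

\begin{prop}\label{P:Good}
Suppose that $0$ is nonresonant. Then $p_\hbar=p$, and every nonresonant weight is good for $\cF$.
\end{prop}

\begin{proof}
We prove both statements in degree $\beta$, assuming them in all degrees $\gamma<\beta$. The case $\beta=0$ is trivial.

\emph{Step 1: $p_\hbar(\beta)=p(\beta)$.} This is clear if $\beta$ is a simple root, so assume it is not. By Proposition \ref{P:Generic} it suffices to prove that $p_\hbar(\beta)\ge p(\beta)$. By induction, $\ell_\hbar(\gamma)=\ell(\gamma)$ for $\gamma<\beta$, and $p_\hbar(\beta)-p(\beta)=\ell_\hbar(\beta)-\ell(\beta)$.

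Suppose first that $\beta\notin\Qr$. Write $\beta=k\delta$ with $\delta$ indivisible. Then $\ell(j\delta)=0$ for all $j$, so $\ell_\hbar(j\delta)=0$ for $j<k$. By \eqref{E:Det} we get $k\,\ell_\hbar(\beta)=m_\delta(\beta)\geq0$. This is the required inequality.

Suppose now that $\beta\in\Qr$, so that $\hbar\varphi_\beta(0)\notin\Z\setminus\{0\}$. The modules $\n_-M(0)$ and $M^\vee(0)/\C v_0^\vee$ do not have the weight $0$. So Lemma \ref{L:Singular} applies to them with $\lambda=0$ and $\nu=-\beta$, because it then involves only degrees $\gamma<\beta$. Part (2) shows that $M(0)_{-\beta}=\sum_iF_iM(0)_{-\beta+\alpha_i}$. Part (1) shows that no nonzero vector of $M^\vee(0)_{-\beta}$ is killed by all $E_i$. Since $0$ is good in the degrees $\beta-\alpha_i$, it is good in degree $\beta$. This is an open condition on the weight, so it also holds for some $\lambda$ with $M(\lambda)\cong M^\vee(\lambda)$. For this $\lambda$ the form $(x,y)\mapsto xyv_\lambda$ on $T^+_\beta\times T^-_\beta$ has rank $p(\beta)$. The form is determined by \eqref{E:EF}, so it is the Shapovalov form and factors through $U^+_\beta\times U^-_\beta$. Hence $p_\hbar(\beta)\ge p(\beta)$.

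\emph{Step 2: nonresonant weights are good in degree $\beta$.} Suppose first that
\begin{equation}\label{E:Strong}
\hbar\varphi_\gamma(\lambda)\notin\Z\setminus\{0\}\quad\text{for all }0<\gamma\le\beta .
\end{equation}
By Step 1, Lemma \ref{L:Singular} applies to $M(\lambda)$ and $M^\vee(\lambda)$ with $\nu=\lambda-\gamma$, for each such $\gamma$. Induction on $\gamma$ shows that $\lambda$ is good in degree $\beta$.

For arbitrary $\lambda$, Step 1 and Proposition \ref{P:Generic} give linear maps between spaces of dimension $p(\beta)$,
$$U^-_\beta\to M(\lambda)_{\lambda-\beta}\to M^\vee(\lambda)_{\lambda-\beta}\to(U^+_\beta)^*,$$
whose composite is the Shapovalov form. Let $b(\lambda)$ be the product of the determinants of the two outer maps. It is an entire function, and $\lambda$ is good in degree $\beta$ if and only if $b(\lambda)\ne0$.

The zeros of $b$ are zeros of $\Sh_\beta$. Since $\ell_\hbar=\ell$ in degrees $\le\beta$, formula \eqref{E:Det} gives $m_\delta(\beta)=0$ for $\delta\notin\Qr$. So the zero set of $\Sh_\beta$ is a locally finite union of hyperplanes $(\,\cdot\,,\delta)=\mathrm{const}$ with $\delta\in\Qr$. The zero set of $b$ has pure codimension one, so it is a union of some of these hyperplanes.

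Suppose that one of the latter passes through a nonresonant weight $\lambda$. Let $\lambda'$ be a very general point of it, and let $0<\gamma\le\beta$. If $\gamma$ is proportional to $\delta$, then $\gamma\in\Qr$ and $\varphi_\gamma(\lambda')=\varphi_\gamma(\lambda)$. Otherwise $\hbar\varphi_\gamma(\lambda')\notin\Z$. So $\lambda'$ satisfies \eqref{E:Strong}, which contradicts $b(\lambda')=0$.
\end{proof}

\subsection{An equivalence of abelian categories}

\begin{prop}\label{P:Criterion}
Suppose that $p_\hbar=p$, and fix a class. Let $\cG$ be a concrete functor from the modules of this class in $\cO$ to those in $\cO_\hbar$. If every weight of the class is good for $\cG$, then $\cG$ is an isomorphism of categories.
\end{prop}

\begin{proof}
It suffices to treat the modules with weights in $\Lambda$, where $\Lambda$ is a finite union of sets $\lambda-Q_+$ in the class. Let $\dot U_\Lambda$ be the quotient of the idempotented algebra $\bigoplus_\nu U(\g)1_\nu$ by the ideal generated by the $1_\nu$ with $\nu\notin\Lambda$. Its unital modules are the weight modules with weights in $\Lambda$. Define $\dot U_{\hbar,\Lambda}$ in the same way. For $\nu\in\Lambda$ the set $\Gamma=\{\gamma\in Q_+:\nu+\gamma\in\Lambda\}$ is finite. We have $\dot U_\Lambda1_\nu=P_\Gamma(\nu)$, since both modules represent the functor $V\mapsto V_\nu$.

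By naturality, the action of $U_\hbar$ on the modules $\cG(\dot U_\Lambda1_\nu)$ commutes with right multiplications. So $x1_\nu\mapsto x\cdot1_\nu$ is an algebra homomorphism
$$\pi:\dot U_{\hbar,\Lambda}\to\dot U_\Lambda,$$
and $\cG$ is the pullback along $\pi$. We show that $\pi$ is bijective. By (U1), the weight spaces of $\dot U_{\hbar,\Lambda}1_\nu=\sum_{\gamma\in\Gamma}U^-U^+_\gamma1_\nu$ are no larger than those of $P=P_\Gamma(\nu)$. So it is enough to prove that $1_\nu$ generates $\cG(P)$.

Let $P^k$ be the $\g$-submodule generated by the spaces $U(\n_+)_\gamma1_\nu$ with $\gamma$ of height at least $k$. Then $P^k/P^{k+1}$ is a direct sum of Verma modules. Their highest weight vectors span the spaces
$$B_\gamma=(P^k/P^{k+1})_{\nu+\gamma}=(P/\n_-P)_{\nu+\gamma},$$
where $\gamma\in\Gamma$ has height $k$. A nonzero linear form on $B_\gamma$ gives a morphism $\theta:P\to M^\vee(\nu+\gamma)$ with $\theta(1_\nu)\neq0$. As $\nu+\gamma$ is good, there is $x\in T^+_\gamma$ with $\theta(x1_\nu)=x\theta(1_\nu)\ne0$. Thus $T^+_\gamma1_\nu$ maps onto $B_\gamma$. Moreover, each $\cG(M(\nu+\gamma))$ is generated by its highest weight vector. Descending induction on $k$ now gives $P^k\subset U_\hbar1_\nu$, and $P^0=P$.
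\end{proof}

\begin{corollary}\label{C:Abelian}
Suppose that $0$ and all weights in $\lambda+Q$ are nonresonant. Then $\cF$ is an isomorphism between the subcategories of $\cO$ and $\cO_\hbar$ of modules with weights in $\lambda+Q$.
\end{corollary}

\begin{proof}
Combine Propositions \ref{P:Generic}, \ref{P:Good} and \ref{P:Criterion}.
\end{proof}

\section{A braided tensor equivalence}\label{S:Tensor}

In this section $X$ and $\hbar_0\ne0$ satisfy condition (a) of Theorem \ref{T:Main}. If $\nu\in X$ and $\gamma=r\alpha$, with $r\in\Q$ and $\alpha$ a root, then $\varphi_\gamma(\nu)=(r(\nu+\rho-\gamma/2),\alpha)$ lies in the $\Q$-space $(X,\alpha)$. Therefore
\begin{equation}\label{E:NonRes}
\hbar_0\,\varphi_\gamma(\nu)\notin\Z\setminus\{0\}\qquad\text{for all }\nu\in X,\ \gamma\in\Qr .
\end{equation}
In particular, all weights in $X$ are nonresonant at $\hbar_0$.

\subsection{The poles of the twist}
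Condition \eqref{E:NonRes} does not exclude the solutions of \eqref{E:Poles} with $\gamma\notin\Qr$. We show that these are not poles.

\begin{prop}\label{P:Regular}
For $V=P_\Gamma(\lambda)$ and $W=P_{\Gamma'}(\kappa)$, the operators $J^{\pm1}_{V,W}$ are holomorphic in $(\hbar,\lambda,\kappa)$ near every point of $\{\hbar_0\}\times X\times X$. For all $V,W\in\cO_X$ they are holomorphic at $\hbar_0$.
\end{prop}

\begin{proof}
The second assertion follows from the first by naturality, and by \eqref{E:detJ} it suffices to treat $J$. Fix a weight $\nu$ of $V\otimes W$, so that $\nu-\lambda-\kappa$ is a fixed element of $Q$. Each equation \eqref{E:Poles} defines a smooth connected hypersurface $\Sigma\subset\C\times\h^*\times\h^*$. The polar set of $J$ has pure codimension one, so it is a union of some of these hypersurfaces. By \eqref{E:NonRes}, those with $\gamma\in\Qr$ do not meet $\{\hbar_0\}\times X\times X$. So it suffices to take $\gamma\notin\Qr$ and to show that $J$ is holomorphic near a very general point $t_1$ of $\Sigma$.

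The projections $(\hbar,\lambda)$ and $(\hbar,\kappa)$ map $\Sigma$ onto $\C^\times\times\h^*$. So at $t_1$ the weight $0$ is nonresonant, and near $t_1$ the modules $V$ and $W$ split holomorphically into Verma modules (\S\ref{SS:Families}). After shifting $\lambda$ and $\kappa$ by elements of $Q$, we may assume that $V=M(\lambda)$ and $W=M(\kappa)$.

Let $\nu'\in\nu+Q$. For $\beta\in Q\setminus\{0\}$ the function $\varphi_\beta(\nu')$ is not constant on $\Sigma$. For $\beta\in\Qr$ neither is $\hbar\varphi_\beta(\nu')$, since $\beta$ is not proportional to $\gamma$. By the first fact, at $t_1$ the function $c$ is injective on $\nu+Q$. So every module in $\cO$ with weights in $\nu+Q$ is a direct sum of simple Verma modules. By the second fact and Corollary \ref{C:Abelian}, the same is true in $\cO_\hbar$. In particular, at $t_1$ the module $Z=\cF(V)\otimes\cF(W)$ is a direct sum of simple Verma modules, with multiplicities determined by its character. All of this also holds at very general points $t$ of $\C\times\h^*\times\h^*$.

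It follows that the space of singular vectors in each $Z_{\nu'}$ has its generic dimension at $t_1$. So it has a holomorphic basis near $t_1$. Applying words in the $F_i$, we obtain a holomorphic basis $\xi_k$ of $Z_\nu$ near $t_1$, where $\xi_k$ comes from a singular vector of some weight $\nu_k$.

For very general $t$ near $t_1$, the map $J:Z\to\cF(V\otimes W)$ is an isomorphism. So $J\xi_k$ lies in the $M(\nu_k)$-isotypic part of $V\otimes W$. There $\hbar\Omega$ acts by $a_k=\hbar(c(\nu_k)-c(\lambda)-c(\kappa))$, and hence $Y_+(z)\xi_k=z^{a_k}H(z)J\xi_k$. Since $H$ is entire in $z$ and $H(0)=1$, we get
$$J\xi_k=\frac1{2\pi}\int_0^{2\pi}e^{-\ii a_k\theta}\,Y_+(e^{\ii\theta})\,\xi_k\,d\theta .$$
The right side is holomorphic near $t_1$ by Lemma \ref{L:Infinity}. Hence so is $J$.
\end{proof}

\begin{theorem}\label{T:Equiv}
The operators $\Phi^{\pm1}$ have no pole at $\hbar_0$ on $\cO_X$, and $(\cF,J):\cO_X\to\cO_{X,\hbar_0}$ is an equivalence of braided tensor categories.
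\end{theorem}

\begin{proof}
By Propositions \ref{P:Twist} and \ref{P:Regular}, $\Phi=J_{1,23}J_{2,3}J_{1,2}^{-1}J_{12,3}^{-1}$ is holomorphic and invertible at $\hbar_0$. By Propositions \ref{P:Good} and \ref{P:Generic}, $\cF$ takes values in $U_{\hbar_0}$-modules and $R=R_{\hbar_0}$. So Lemma \ref{L:R} and Propositions \ref{P:Twist} and \ref{P:Relations} say that $(\cF,J)$ is a braided tensor functor. It is an equivalence by Corollary \ref{C:Abelian}.
\end{proof}

For the rest of this section we put $\hbar=\hbar_0$.

\subsection{Other concrete functors}

\begin{prop}\label{P:Rigid}
Every concrete braided tensor functor $\cG:\cO_X\to\cO_{X,\hbar}$ is an equivalence.
\end{prop}

\begin{proof}
We know that $p_\hbar=p$. By Proposition \ref{P:Criterion} it suffices to show that each $\lambda\in X$ is good for $\cG$.

On $(M^\vee(0)\otimes M(0))_{-\alpha_i}$ the square of the braiding is $1+h\varepsilon_ie_i\otimes f_i\neq1$. In $\cG(M^\vee(0))$ we have $F_iv_0^\vee=0$, because $\C v_0^\vee$ is a submodule. So on the same weight space of $\cG(M^\vee(0))\otimes\cG(M(0))$ the square of the braiding is $1+h\varepsilon_iE_i\otimes F_i$. As $\cG$ is braided, the two operators are conjugate. Hence
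\begin{equation}\label{E:Nonzero}
E_iw_i^\vee\ne0,\qquad F_iv_0\ne0 .
\end{equation}

Let $\beta\ne0$. For $y\in U^-_\beta$, write $r_i(y)K_i^{-1}\otimes F_i$ for the component of $\Delta(y)$ whose second factor has weight $-\alpha_i$. Since the Hopf pairing is nondegenerate, $y=0$ if all $r_i(y)$ vanish. Suppose that $yv_\lambda=0$ in $\cG(M(\lambda))$. Applying $\cG$ to the first map in \eqref{E:CoProd}, we get $\Delta(y)(v_\lambda\otimes v_0)=0$. By \eqref{E:Nonzero}, $r_i(y)v_\lambda=0$ for all $i$. By induction on $\beta$ we conclude that $y=0$. Thus $U^-_\beta\to M(\lambda)_{\lambda-\beta}$ is injective, and hence bijective.

For $x\in U^+_\beta$ define $r_i(x)\in U^+_{\beta-\alpha_i}$ in the same way. Suppose that $x$ kills $M^\vee(\lambda)_{\lambda-\beta}$. The second map in \eqref{E:CoProd} is bijective in the highest weight, so $\Delta(x)$ kills $M^\vee(\lambda)_{\lambda-\beta+\alpha_i}\otimes w_i^\vee$. By \eqref{E:Nonzero}, $r_i(x)$ kills $M^\vee(\lambda)_{\lambda-\beta+\alpha_i}$, and by induction $x=0$. The spaces $U^+_\beta$ and $M^\vee(\lambda)_{\lambda-\beta}$ have the same dimension, so the pairing between them is perfect. Thus $\lambda$ is good.
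\end{proof}

\subsection{The Etingof-Kazhdan fibre functor}\label{SS:EK}
Etingof and Kazhdan \cite{EK1} obtain their quantization from the fibre functor $V\mapsto\Hom(M_-,M_+^*\otimes V)$. We consider the following version of it for weight modules. For $V\in\cO_X$ and $\lambda\in X$ put
$$\cF^{EK}(V)_\lambda=\Hom_\g\big(M(\lambda/2),\,M^\vee(-\lambda/2)\otimes V\big),$$
summed over the two parities of $v_{\lambda/2}$. This space has dimension $\dim V_\lambda$, because $M^\vee(-\lambda/2)$ is cofree over $\n_+$. For $a\in\cF^{EK}(V)_\lambda$ and $b\in\cF^{EK}(W)_\kappa$ we define $a*b\in\cF^{EK}(V\otimes W)_{\lambda+\kappa}$ as follows. Compose the first map of \eqref{E:CoProd} with $a\otimes b$, use the associator and the braiding $V\otimes M^\vee(-\kappa/2)\to M^\vee(-\kappa/2)\otimes V$ to bring the dual Verma modules together, and apply the second map of \eqref{E:CoProd}.

The next statement is the numerical counterpart of the isomorphism between the Etingof-Kazhdan and Drinfeld-Jimbo quantizations in \cite{G2}.

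\begin{corollary}
Under the equivalence $\cF$, the pair $(\cF^{EK},*)$ is isomorphic, as a tensor functor, to the forgetful functor of $\cO_{X,\hbar}$.
\end{corollary}

\begin{proof}
By Theorem \ref{T:Equiv} we may regard $a$ as a morphism $\cF(M(\lambda/2))\to\cF(M^\vee(-\lambda/2))\otimes\cF(V)$, and compute $a*b$ in $\cO_{X,\hbar}$. The maps \eqref{E:CoProd} still match the highest weight vectors, by \eqref{E:detJ}. Let $\langle a\rangle\in V_\lambda$ be the coefficient of $v^\vee_{-\lambda/2}$ in $a(v_{\lambda/2})$.

In the singular vector $a(v_{\lambda/2})$, a component whose first factor has maximal weight has a singular first factor. As $-\lambda/2$ is good, $a\ne0$ implies $\langle a\rangle\ne0$. So $a\mapsto\langle a\rangle$ is bijective. Each $\Theta_\beta$ with $\beta\ne0$ lowers the weight of the second factor, so $\langle a*b\rangle=q^{-(\lambda,\kappa)/2}\langle a\rangle\otimes\langle b\rangle$. The required isomorphism is $a\mapsto q^{(\lambda,\lambda)/4}\langle a\rangle$.
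\end{proof}

\section{Proofs}\label{S:Proofs}

\subsection{Proof of Theorem \ref{T:Main}}\label{SS:ProofMain}

\begin{proof}
Theorem \ref{T:Equiv} shows that (a) implies (b), and Proposition \ref{P:Rigid} gives the last assertion.

Assume (b). A concrete equivalence takes $L(\lambda)$ to a simple module of highest weight $\lambda$. It also preserves Verma modules, since these represent the functor $V\mapsto V_\lambda$ on modules with weights in $\lambda-Q_+$. This gives (c).

Finally, assume that (c) holds and that $\hbar(\lambda_0,\alpha)=1$ for some $\lambda_0\in X$ and some root $\alpha$. Multiplying $\lambda_0$ by a rational number, we may assume that $\alpha$ is the smallest positive root on its line. Write $\alpha=k\delta$ with $\delta$ indivisible. By (c) we have $\ell_\hbar=\ell$. Now $\ell(j\delta)=0$ for $j<k$, and $\ell(\alpha)=\dim\g_\alpha>0$. So \eqref{E:Det} gives $m_\delta(\alpha)>0$, and $m_\delta(\gamma)=0$ for $\gamma<\alpha$.

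Choose a factor $\zeta^\delta-a$ of $\Sh_\alpha$, and let $\mathcal Z\subset\h^*$ be its zero set. It is a union of level sets of $\varphi_\alpha$. For $\lambda$ in a dense subset of $\mathcal Z$ we have $\Sh_\gamma(\lambda)\ne0$ for all $\gamma<\alpha$. For these $\lambda$ the module $M_\hbar(\lambda)$ has a singular vector of weight $\lambda-\alpha$. This is a closed condition, so it holds on all of $\mathcal Z$. By (U4), $\hbar\varphi_\alpha$ takes integer values on $\mathcal Z$. Translation by $k\lambda_0$ preserves $\mathcal Z$ and adds $k$ to $\hbar\varphi_\alpha$. So $\mathcal Z$ contains a hyperplane $\hbar\varphi_\alpha=n$ with $n\in\Z\setminus\{0\}$.

The weight $\lambda=\alpha/2-\rho+n\lambda_0$ lies in $X$ and on this hyperplane. Thus $L_\hbar(\lambda-\alpha)$ is a subquotient of $M_\hbar(\lambda)$. On the other hand, $c(\lambda)-c(\lambda-\alpha)=n/\hbar\ne0$, so $L(\lambda-\alpha)$ is not a subquotient of $M(\lambda)$. These multiplicities are determined by the characters of the Verma and simple modules with highest weights in $\lambda-Q_+\subset X$. This contradicts (c).
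\end{proof}

\subsection{Proof of Theorem \ref{T:Def}}\label{SS:ProofDef}

\begin{proof}
The operators are defined by \eqref{E:DefEF}, and they give a $\Ut$-module by Proposition \ref{P:Relations}. If $0$ is nonresonant, then $p_\hbar=p$ by Proposition \ref{P:Good}, so $\cF(V)$ is a $U_\hbar$-module by Proposition \ref{P:Generic}.

If $\lambda$ is also nonresonant, then it is good. So $\cF(M(\lambda))$ is a quotient of $M_\hbar(\lambda)$ with the same character, and the two are isomorphic. As a quotient of $\cF(M(\lambda))$, the module $\cF(L(\lambda))$ is generated by its highest weight vector. As a submodule of $\cF(M^\vee(\lambda))$, it has no singular vector of lower weight. Hence it is simple.
\end{proof}

\subsection{Proof of Theorem \ref{T:DK}}\label{SS:ProofDK}
We first recall the normalized solutions of \eqref{E:KZ} on the chamber $z_1>\dots>z_n$. Take the coordinates $u_k=(z_1-z_k)/(z_1-z_{k+1})$ for $2\le k<n$, and $u_n=z_1-z_n$. The residue along $u_k=0$ is $\hbar\Omega_{[k]}$, where $\Omega_{[k]}=\sum_{i<j\le k}\Omega_{ij}$. The solution attached to the left bracketing $(\cdots(V_1\otimes V_2)\cdots)\otimes V_n$ is
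$$Y_l=H_l(u_2,\dots,u_{n-1})\prod_{k=2}^nu_k^{\hbar\Omega_{[k]}},\qquad H_l(0)=1,$$
with $H_l$ holomorphic near $0$. The solution $Y_r$ attached to the right bracketing is defined symmetrically. For small $\hbar$, the operator $Y_r^{-1}Y_l$ is the associativity isomorphism defined by $\Phi$, and the monodromy in the basis $Y_l$ is the action of $B_n$ defined by $\Phi$ and $\sigma q^\Omega$; see \cite{D1} and \cite[Chapter XIX]{Kas}.

\begin{proof}[Proof of Theorem \ref{T:DK}]
Let $J_l$ and $J_r$ be the iterates of $J$ for the two bracketings. By Proposition \ref{P:Twist} and Lemma \ref{L:R}, we have $G:=Y_lJ_l=Y_rJ_r$, and for $V_1=\dots=V_n=V$ the monodromy in the basis $G$ is $\rho_n$. Evaluate $G$ at the base point. Then
$$\rho_n^{KZ}(b)\,G=G\,\rho_n(b),\qquad b\in B_n,$$
for small $\hbar$, and hence as meromorphic functions of $\hbar$. On each weight space the traces of $\rho_n^{KZ}(b)$ and $\rho_n(b)$ are entire, so they agree for all $\hbar$. This proves the second assertion.

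For the first, let $\hbar_0$ satisfy (a). The case $\hbar_0=0$ is covered above, so let $\hbar_0\neq0$. We must show that $G^{\pm1}$ are holomorphic at $\hbar_0$. By naturality we may take $V_k=P_{\Gamma_k}(\lambda_k)$, and we let $(\hbar,\lambda_1,\dots,\lambda_n)$ vary near a point of $\{\hbar_0\}\times X^n$. There $J_l^{\pm1}$ and $J_r^{\pm1}$ are holomorphic, by Proposition \ref{P:Regular} and naturality.

The recursion for $H_l$ inverts only the operators $m-\hbar\ad\Omega_{[k]}$, with $m\geq1$ and $2\le k<n$. As in \S\ref{SS:DKZ}, we may replace $\Omega_{[k]}$ here by the Casimir operator of $V_1\otimes\dots\otimes V_k$. So the poles of $Y_l^{\pm1}$ lie on hypersurfaces
$$\hbar\varphi_\gamma(\lambda_1+\dots+\lambda_k+\beta)=m,\qquad k<n,\quad\beta,\gamma\in Q,\quad\gamma\ne0.$$
These equations do not involve $\lambda_n$. The poles of $Y_r^{\pm1}$ lie on the analogous hypersurfaces for the sums $\lambda_k+\dots+\lambda_n$, all of which do involve $\lambda_n$. The two families have no common member. So $G^{\pm1}$ are holomorphic outside a set of codimension two, and by Hartogs' theorem they are holomorphic near our point.
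\end{proof}

\begin{remark}\label{R:sl2}
Take $\g=\mathfrak{sl}_2$ with $(\alpha,\alpha)=2$, $V=\C^2$, $n=2$ and $\hbar=1/2$. The KZ monodromy $\sigma q^\Omega$ is diagonalizable, with eigenvalues $q^{1/2}$ and $-q^{-3/2}$. These are equal, so the monodromy is a scalar. But $\sigma R$ is not a scalar, by \eqref{E:Triangular}. Thus the first assertion of Theorem \ref{T:DK} can fail without condition (a).
\end{remark}

\end{document}
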